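\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{6.5pt}{6.5pt}\par\medskip}

\def\ov{\overline}
\def\Y{\mathbf{Y}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Commutativity of Bethe subalgebras in braided Yangians\\ without the fusion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{GSS} Gurevich, Saponov and Slinkin proved that the elementary symmetric polynomials of a braided Yangian of Reflection Equation type commute. Their argument, like the standard one for the Yangian of $gl(N)$, factors the skew-symmetrizers into current $R$-matrices and carries them through chains of such matrices. We give a proof which needs neither step. The two products to be compared are traces on two quotient spaces, and one identity between reduced words identifies these spaces. Hecke and involutive symmetries are treated together, and they need not be even.
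\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 81R50, 82B23

\section{Introduction}

Fix a complex vector space $V$ of dimension $N$ and an operator $R$ on $V\otimes V$. We write $R_i$ for the copy of $R$ acting in the factors $i$ and $i+1$ of a tensor power of $V$, and we require that
$$
R_1R_2R_1=R_2R_1R_2,\qquad (R-qI)(R+q^{-1}I)=0 .
$$
Here either $q\in\C^\times$ is not a root of unity, and $R$ is a {\em Hecke symmetry}, or $q=1$, and $R$ is an {\em involutive symmetry}. In these two cases the current $R$-matrix is, respectively,
$$
R(a,b)=R-\frac{(q-q^{-1})\,a}{a-b}\,I,\qquad R(a,b)=R-\frac{1}{a-b}\,I .
$$
It obeys the Yang-Baxter equation\footnote{For scalars $\alpha,\beta,\gamma$, the difference $(R_1-\alpha)(R_2-\beta)(R_1-\gamma)-(R_2-\gamma)(R_1-\beta)(R_2-\alpha)$ equals $\big(\beta(\alpha+\gamma-q+q^{-1})-\alpha\gamma\big)(R_1-R_2)$. The coefficient vanishes for the scalars occurring in (\ref{YB}).}
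\begin{equation}
R_1(b,c)\,R_2(a,c)\,R_1(a,b)=R_2(a,b)\,R_1(a,c)\,R_2(b,c).
\label{YB}
\end{equation}

The {\em braided Yangian} $\Y(R)$ of Reflection Equation type was defined in \cite{GS}. Its generators are the entries of the $N\times N$ coefficients of a series $L(u)=I+\sum_{r\ge1}L[r]u^{-r}$. Its relations are obtained by clearing the denominator in
\begin{equation}
R_1(u,v)\,L_{\ov1}(u)L_{\ov2}(v)=L_{\ov1}(v)L_{\ov2}(u)\,R_1(u,v),
\label{RLL}
\end{equation}
where $L_{\ov1}=L_1$ acts in the first factor and $L_{\ov{j+1}}=R_jL_{\ov j}R_j^{-1}$. Thus $L_{\ov j}$ acts only in the first $j$ factors.

If $R$ is skew-invertible, this algebra has quantum elementary symmetric polynomials $e_k(u)$. The main theorem of \cite{GSS} (Proposition 8 there, stated for even $R$) says that
$$
e_k(u)\,e_p(v)=e_p(v)\,e_k(u)\qquad\text{for all }k,p\ge1 .
$$
The purpose of this note is to prove it more simply.

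The earlier proofs known to us rest on the fusion procedure \cite{KRS}. One first writes a skew-symmetrizer as a product of $k(k-1)/2$ current $R$-matrices. From this {\em fusion formula} one derives rules for moving it through products of matrices $L$ and through chains of $R$-matrices. These are Lemmas 6 and 7 and formula (3.7) of \cite{GSS}, after which the chains still have to be reordered and cancelled. The paper \cite{GST} refers to \cite{GSS} for the proof. The shortest version we know is that of Nazarov and Olshanski \cite[Proposition 1.2]{NO}, where $R$ is the flip. It also uses both the fusion formula and the exchange rules.

We keep the classical principle of these proofs: conjugation by a product of $R$-matrices does not change a trace. But we use the skew-symmetrizers only through their kernels, which are sums of images of the operators $R_i+q^{-1}I$. Each of these operators is a {\em single} current $R$-matrix, so the summands can be handled one at a time. The product of the matrices $L$ preserves each summand by (\ref{RLL}), and the conjugating operator maps summands onto summands by (\ref{YB}). The fusion formula, the exchange rules and the calculation with chains all drop out.

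Several ingredients are borrowed. Felder and Varchenko \cite{FV} realize exterior powers as quotients in the elliptic setting, although they too obtain the invariance of the kernel from the full fusion operator. That the quadratic relations alone give this invariance for the matrices $L$ is known from the theory of Manin and half-quantum matrices \cite{CF,IO}. Our point is to treat the conjugating operator in the same local way, by means of the identity (\ref{key}). For three tensor factors this is the triangularity observed in \cite{KRS}, and without parameters it is the braid identity behind the commutativity theorem of \cite{IOP}.

Section 2 recalls the polynomials $e_k(u)$ and writes a product of two of them as one trace, a step which our proof shares with \cite{GSS}. Section 3 proves the commutativity. No lemma of \cite{GSS} is assumed.

\section{Quantum symmetric polynomials and their products}

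Put $u_i=q^{-2(i-1)}u$ in the Hecke case and $u_i=u-i+1$ in the involutive case, and define $v_i$ from $v$ in the same way. In both cases substitution gives
\begin{equation}
R(u_{i+1},u_i)=R(v_{i+1},v_i)=Q,\qquad\text{where } Q=R+q^{-1}I .
\label{Q}
\end{equation}
All matrices below have entries in $\A=\Y(R)((u^{-1}))((v^{-1}))$, which is an algebra over the field $\K=\C(u,v)$. In (\ref{RLL}) we may replace $u,v$ by any two distinct parameters among the $u_i,v_j$.

With $k_q=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, the skew-symmetrizers $A^{(k)}\in\End(V^{\otimes k})$ are given by
\begin{equation}
A^{(1)}=I,\qquad A^{(k+1)}=\frac{1}{(k+1)_q}\,A^{(k)}\big(q^kI-k_qR_k\big)A^{(k)} .
\label{A}
\end{equation}
From now on $R$ is {\em skew-invertible}: there is an operator $\Psi$ on $V\otimes V$ such that $\Tr_{(2)}R_{12}\Psi_{23}=\Tr_{(2)}\Psi_{12}R_{23}=P_{13}$, where $P$ is the flip. Put $C=\Tr_{(2)}\Psi_{12}$. The $R$-trace in the factors $i,\dots,j$ is
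$$
\Tr_{R(i\dots j)}X=\Tr_{(i\dots j)}(C_i\cdots C_jX).
$$
We need three standard facts. For the last two, see for instance \cite[Section 2.2]{IO}.

\begin{itemize}
\item Written by (\ref{A}) as a polynomial in $Q_1,\dots,Q_{k-1}$, the operator $A^{(k)}$ has constant term $I$, and\footnote{This does not depend on the fusion formula. The constant term is $I$ because $q^k+q^{-1}k_q=(k+1)_q$. The equality $A^{(2)}Q_1=0$ is the quadratic relation for $R$, and in the induction step only $A^{(k+1)}Q_k$ has to be checked. The middle factor of (\ref{A}) is $-k_qR_k(u_1,u_{k+1})$. Expand the last factor by (\ref{A}), and note that $A^{(k-1)}$ commutes with $R_k$ and that $A^{(k)}A^{(k-1)}=A^{(k)}$ by induction. Then $A^{(k+1)}Q_k$ is proportional to $A^{(k)}R_k(u_1,u_{k+1})R_{k-1}(u_1,u_k)R_k(u_{k+1},u_k)A^{(k-1)}$. After applying (\ref{YB}), this product begins with $A^{(k)}Q_{k-1}=0$.}
\begin{equation}
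A^{(k)}Q_i=0,\qquad 1\le i<k.
\label{AQ}
\end{equation}
\item The matrix $C_1\cdots C_n$ commutes with $R_1,\dots,R_{n-1}$.
\item If $X$ acts in the first $r$ factors, then
\begin{equation}
\Tr_{R(r+1)}\big(R_rXR_r^{-1}\big)=\big(\Tr_{R(r)}X\big)\otimes I .
\label{tr}
\end{equation}
\end{itemize}

For a sequence of parameters $z=(z_1,\dots,z_n)$ we abbreviate
$$
\LL(z)=L_{\ov1}(z_1)L_{\ov2}(z_2)\cdots L_{\ov n}(z_n),
$$
and $s_iz$ denotes the sequence $z$ with $z_i$ and $z_{i+1}$ interchanged.

\begin{definition}\rm
The $k$-th {\em elementary symmetric polynomial} of $\Y(R)$ is the series
$$
e_k(u)=\Tr_{R(1\dots k)}A^{(k)}\LL(u_1,\dots,u_k).
$$
The coefficients of these series generate the {\em Bethe subalgebra}.
\end{definition}

The braid relation lets us shift indices. Put $G_r=R_1R_2\cdots R_r$ and $G_0=I$. Then
\begin{equation}
G_rR_iG_r^{-1}=R_{i+1}\quad(i<r),\qquad G_rL_{\ov j}\,G_r^{-1}=L_{\ov{j+1}}\quad(j\le r).
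\label{shift}
\end{equation}
The second formula is clear for $j=1$ and follows from the first by induction on $j$. Hence (\ref{RLL}) holds in any two adjacent positions. Moreover, $R_i$ commutes with $L_{\ov j}$ for $j\ne i,i+1$. For $j<i$ they act in different factors. For $j>i+1$ we have $L_{\ov j}=DL_1D^{-1}$ and $R_i=DR_{i+1}D^{-1}$ with $D=R_{j-1}\cdots R_1$. Therefore
\begin{equation}
R_i(z_i,z_{i+1})\,\LL(z)=\LL(s_iz)\,R_i(z_i,z_{i+1}).
\label{swap}
\end{equation}

For the rest of the paper we fix $k,p\ge1$ and put
$$
n=k+p,\qquad x=(u_1,\dots,u_k,v_1,\dots,v_p),\qquad y=(v_1,\dots,v_p,u_1,\dots,u_k).
$$
The next lemma goes back to \cite{IOP} (compare \cite[Lemma 3]{GSS}).

\begin{lemma}\label{product}
Let $E=A^{(k)}\otimes A^{(p)}$. Then $e_k(u)\,e_p(v)=\Tr_{R(1\dots n)}E\,\LL(x)$.
\end{lemma}

\begin{proof}
Let $X_j=(I^{\otimes j}\otimes A^{(p)})\,L_{\ov{j+1}}(v_1)\cdots L_{\ov{j+p}}(v_p)$. By (\ref{shift}) we have $X_{j+1}=G_{j+p}X_jG_{j+p}^{-1}$. Applying (\ref{tr}) with $r=j+p,\dots,j+1$ in turn, we get
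$$
\Tr_{R(j+2\dots j+p+1)}X_{j+1}=G_j\big(\Tr_{R(j+1\dots j+p)}X_j\big)G_j^{-1}.
$$
The bracket equals $e_p(v)$ for $j=0$, so by induction it equals $e_p(v)I$ for every $j$. Now $E\LL(x)=A^{(k)}\LL(u_1,\dots,u_k)\,X_k$, and the matrices in front of $X_k$ act in the first $k$ factors. Taking the $R$-trace in the last $p$ factors and then in the first $k$ gives the claim.
\end{proof}

\section{Commutativity via traces on quotient spaces}

Let $W=\K\otimes V^{\otimes n}$ and $T(z)=C_1\cdots C_n\,\LL(z)$. Since $C_1\cdots C_n$ commutes with every $R_i$, the relation (\ref{swap}) holds with $T$ in place of $\LL$.

Every relation from here on is linear in $T$, so the noncommutativity of $\A$ plays no role. To be precise, fix a basis $\{a_\alpha\}$ of $\A$ over $\K$ and write $T=\sum T_\alpha a_\alpha$, a finite sum with $T_\alpha\in\End_\K W$. We say that $T$ preserves a subspace $U\subset W$ if every $T_\alpha$ does, and we then put $\Tr_{W/U}T=\sum(\Tr_{W/U}T_\alpha)\,a_\alpha$. We shall use the two subspaces
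$$
U_k=\sum_{i\ne k}Q_iW,\qquad U_p=\sum_{i\ne p}Q_iW,\qquad\text{where }1\le i<n.
$$

\begin{lemma}\label{quotient}
The matrix $T(x)$ preserves $U_k$, the matrix $T(y)$ preserves $U_p$, and
$$
e_k(u)\,e_p(v)=\Tr_{W/U_k}T(x),\qquad e_p(v)\,e_k(u)=\Tr_{W/U_p}T(y).
$$
\end{lemma}

\begin{proof}
For $i\ne k$ we have $R_i(x_{i+1},x_i)=Q_i$ by (\ref{Q}). So (\ref{swap}) with $z=s_ix$ reads $T(x)Q_i=Q_iT(s_ix)$, and $T(x)$ preserves each summand of $U_k$.

The operator $E$ vanishes on $U_k$ by (\ref{AQ}). It induces the identity on $W/U_k$, because it is a polynomial in the $Q_i$, $i\ne k$, with constant term $I$. Hence $\Tr_{W/U_k}T(x)=\Tr_W ET(x)$, which is $e_k(u)e_p(v)$ by Lemma \ref{product}. The same argument applies to $y$, with the roles of $(k,u)$ and $(p,v)$ exchanged.
\end{proof}

It remains to identify the two quotients. Let $z$ and $z'$ be two orderings of our $n$ distinct parameters. A {\em route} from $z$ to $z'$ is a succession of interchanges of neighbours in which no two parameters are interchanged twice. To a step which turns $(a,b)$ in the positions $i,i+1$ into $(b,a)$ we assign the operator $R_i(a,b)$. Let $S(z',z)$ be the product of these operators along the route, with the first step on the right. These are the familiar Yang-Baxter elements (see \cite{LLT,FV}).

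\begin{lemma}\label{route}
The operator $S(z',z)$ does not depend on the route, and
$$
S(z',z)\,T(z)=T(z')\,S(z',z).
$$
\end{lemma}

\begin{proof}
The routes from $z$ to $z'$ are the reduced words of one permutation. Any two reduced words of a permutation are connected by the moves $s_is_j=s_js_i$, $|i-j|>1$, and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ (Matsumoto's theorem \cite{Ma}). The first move preserves the product because $R_i$ and $R_j$ commute, and the second preserves it by (\ref{YB}). The displayed relation is (\ref{swap}) applied at each step.
\end{proof}

The theorem of \cite{GSS} now follows by comparing two routes.

\begin{proposition}\label{main}
Let $R$ be a skew-invertible Hecke or involutive symmetry. Then in $\Y(R)[[u^{-1},v^{-1}]]$ we have
$$
e_k(u)\,e_p(v)=e_p(v)\,e_k(u)\qquad\text{for all }k,p\ge1 .
$$
In other words, the Bethe subalgebra is commutative.
\end{proposition}

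\begin{proof}
Let $i\ne k$. The parameters $x_i,x_{i+1}$ lie in the same block, so they are also neighbours in $y$, say in the positions $i',i'+1$. As $i$ runs over the indices other than $k$, the index $i'$ runs over those other than $p$.

To go from $s_ix$ to $y$, we may first put this pair in order and then move the $u$-block past the $v$-block. We may also move the blocks first and put the pair in order afterwards. Both are routes, since moving the blocks only interchanges a $u$-parameter with a $v$-parameter. By Lemma \ref{route} and (\ref{Q}),
\begin{equation}
S(y,x)\,Q_i=Q_{i'}\,S(s_{i'}y,s_ix).
\label{key}
\end{equation}
Both operators $S$ here are invertible over $\K$. Indeed, each of their factors $R_j(u_a,v_b)$ is $R_j$ minus a nonconstant scalar, while the eigenvalues of $R_j$ are constant.

Taking images in (\ref{key}), we see that $S(y,x)$ maps $Q_iW$ onto $Q_{i'}W$, and hence $U_k$ onto $U_p$. So it induces an isomorphism $W/U_k\to W/U_p$, which intertwines $T(x)$ with $T(y)$ by Lemma \ref{route}. The two traces in Lemma \ref{quotient} are therefore equal.
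\end{proof}

\begin{remark}\rm
The proof extends to generalized Yangians (compare \cite{GST}). Let $F$ be an invertible solution of the braid relation with $R_1F_2F_1=F_2F_1R_2$ and $R_2F_1F_2=F_1F_2R_1$, and put $L_{\ov{j+1}}=F_jL_{\ov j}F_j^{-1}$. Define the traces by any numerical matrix $C$ such that
$$
R_1C_1C_2=C_1C_2R_1,\qquad \Tr_{(2)}\big(C_2F_1X_1F_1^{-1}\big)=\Tr(CX)\,I\quad\text{for all }X.
$$
Then Proposition \ref{main} still holds: in Section 2 one builds $G_r$ and $D$ from $F$, and Section 3 is unchanged. For $R=F=P$ every matrix $C$ is allowed, and one recovers the usual commuting families in the Yangian of $gl(N)$.
\end{remark}

\end{document}
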